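\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}

\newcommand{\term}[1]{\textit{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\inv}{Inv}

\title{Existence of Inversive Distance Circle Packings\\ on Closed Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The existence part of the Koebe--Andre'ev--Thurston Theorem fails once adjacent circles are allowed to be disjoint. We restore it on every closed surface, for arbitrary mixtures of overlapping, tangent and disjoint circles, by allowing edges between disjoint circles to be flipped. No condition beyond the classical ones is needed, and the resulting convex packing is unique. In Euclidean and hyperbolic geometry we also allow obtuse overlaps and determine exactly which cone angles can be prescribed. Thurston's theorem and the discrete uniformization theorem of Bobenko and Lutz for disjoint circles are the two extreme cases. The main tool is a formula that expresses the cone angle at a circle through the area of a Voronoi cell on a fixed hyperbolic surface.
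\end{abstract}

\section{Introduction}

\paragraph{History and context.}
Let $K$ triangulate a closed oriented surface $S$, and give each edge a label $I\ge0$. An inversive distance circle packing assigns a circle to each vertex, in some metric of constant curvature on $S$, so that the label of each edge is the inversive distance between its two circles. These overlap at the angle $\Theta=\arccos I$ when $I<1$, touch when $I=1$, and are disjoint when $I>1$. For labels in $[0,1]$, the Koebe--Andre'ev--Thurston Theorem (KAT) settles both existence and uniqueness \cite{Koebe,Andreev,Thurston}. Bowers and Stephenson \cite{BS} raised both questions for labels in $[0,\infty)$.

Much is known about uniqueness. It holds in Euclidean and hyperbolic geometry \cite{Guo,Luo,Xu}. On the sphere it fails in general \cite{MS}, but it holds for proper convex packings, by work of Bowers, Bowers and Pratt \cite{BBP} that Bowers, Bowers and Lutz \cite{BBL} recently extended to strictly convex packings with tangencies.

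Existence is harder, and the case in which some adjacent circles meet and others do not is singled out as open in \cite{BBP}. The literal extension of KAT is false. Label two opposite edges of a complete graph on four vertices by $t>3$ and the other four by $1$. The Gram matrix of four such circles would have eigenvalues $-1-t,\ 3-t,\ 1+t,\ 1+t$, which is impossible in $\RR^{3,1}$. So a single vertex of degree three can obstruct existence. One can keep $K$ at the price of accepting degenerate triangles \cite{GJ}. When \emph{all} circles are disjoint, Bobenko and Lutz \cite{BL1,BL2} obtain genuine packings by letting the triangulation change; see also \cite{Zhu}. Their work extends the discrete uniformization theorem of \cite{GLSW} and has polyhedral counterparts in \cite{Sch98,Fil}.

\paragraph{The questions addressed.}
We prove one existence and uniqueness theorem for the whole range of labels. Suppose that an edge $ab$ with $I_{ab}>1$ lies in two distinct triangles $abc$ and $abd$. A \term{flip} replaces it by the other diagonal, with the label
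\begin{equation}\label{eq:flip}
I_{cd}=\frac{I_{ac}I_{ad}+I_{bc}I_{bd}+I_{ab}(I_{ac}I_{bd}+I_{bc}I_{ad})+\sqrt{\Delta_{abc}\Delta_{abd}}}{I_{ab}^2-1},
\end{equation}
where $\Delta_{abc}=I_{ab}^2+I_{ac}^2+I_{bc}^2+2I_{ab}I_{ac}I_{bc}-1$. This is the Ptolemy relation for four circles with a common orthocircle. Edges with label at most $1$ are never flipped, so every prescribed overlap and tangency is kept exactly. Geometrically, a flip does not change the intrinsic metric on the boundary of the Koebe polyhedron. The two classical conditions of KAT take the following form.
\begin{itemize}
\item[(C3)] If a null-homotopic $3$-cycle has all labels at most $1$ and its angles $\Theta$ sum to at least $\pi$, then it bounds a face.
\item[(C4)] No null-homotopic $4$-cycle has all four labels equal to $0$.
\end{itemize}
The second is automatic for positive labels.

\begin{Theorem}\label{thm:A}
Let $K$ be a simplicial triangulation of a closed oriented surface with at least five vertices, and let $I$ be a labeling of its edges by numbers in $[0,\infty)$ that satisfies {\em (C4)}. Then finitely many flips turn $(K,I)$ into the labeled triangulation of a convex inversive distance circle packing if and only if {\em (C3)} holds. This packing is unique up to M\"obius transformations in genus $0$, up to similarity in genus $1$, and up to isometry in higher genus.
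\end{Theorem}

\noindent On the sphere we allow doubly covered polygons, as in Alexandrov's theorem. We do not give a closed-form test for whether flips are needed. The theorem produces the only possible candidate, and $(K,I)$ itself has a convex packing exactly when $K$ triangulates the faces of that candidate.

In positive genus we prove considerably more. What survives flips is an \term{interstitial structure}: a graph $\Gamma\subset S$ of contacts with vertex set $V$, an angle $\Theta$ on each edge, and a hyperbolic metric on each gap between the circles. Section~\ref{Structures} defines such structures for arbitrary embedded graphs and angles in $[0,\pi)$. For $W\subset V$, let $N_W$ be the open set formed by $W$ and all edges and faces of $\Gamma$ incident to $W$. Let $L(W)$ be the sum of $\pi-\Theta$ over the edges on the frontier of $N_W$, each counted once for every side on which it borders $N_W$.

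\begin{Theorem}\label{thm:B}
Let $\cD$ be an interstitial structure on $S$ and let $\alpha\in(0,\infty)^V$. There is a convex hyperbolic packing that realizes $\cD$ with cone angles $\alpha$ if and only if
\begin{equation}\label{eq:ineq}
\sum_{v\in W}(2\pi-\alpha_v)>2\pi\chi(N_W)-L(W)\qquad\text{for all }\emptyset\ne W\subset V.
\end{equation}
The same holds for Euclidean packings, with equality in place of the inequality for $W=V$. The packing is unique, up to scale in the Euclidean case.
\end{Theorem}

\noindent When $\Gamma$ is a triangulation, this is Thurston's theorem with prescribed curvature \cite{Thurston,CL} together with its obtuse extension \cite{GHZ}. When $\Gamma$ has no edges, it is the theorem of \cite{BL1,BL2} for circles of positive radius. In every case, the metrics on the gaps play no role in the conditions.

The reason is an identity that is simplest in Euclidean geometry. Divide the gaps into Voronoi cells, measuring the distance $d$ to the side belonging to a circle of radius $r$ by $r\sinh d$. If all faces of $\Gamma$ are gaps, then
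\[
\alpha_v=\text{area of the cells of $v$}\ +\ \text{total angle of the arcs of circle $v$ covered by its neighbors in $\Gamma$}.
\]
For disjoint circles, discrete uniformization is therefore an optimal transport of hyperbolic area with cost $\log\sinh d$.

The Voronoi diagrams themselves are known \cite{Spr,Lutz}, and the overlap term is that of Bobenko and Springborn \cite{BSp}. We have not found the area identity in the literature. Its closest analogue is Oliker's transport formulation of Alexandrov's curvature problem \cite{Oliker}. Patterns with given angles have also been parameterized by the \emph{conformal} classes of their gaps \cite{HL}, but those cannot be read off from inversive distances. The genus $0$ case of Theorem~\ref{thm:A} overlaps with Schlenker's description of the metrics induced on convex polyhedra in hyperbolic--de Sitter space \cite{Sch98,Sch01}, which is phrased in terms of cone points and lengths of geodesics. In that case our contribution is the finite criterion (C3), with a direct proof that passes through tangencies. We do not treat obtuse overlaps in spherical geometry.

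\paragraph{Outline of the paper.}
Section~\ref{Prelims} sets up packings in Minkowski space. Section~\ref{Structures} introduces interstitial structures and states the angle formula. Section~\ref{Cone} deduces Theorem~\ref{thm:B} and the positive genus case of Theorem~\ref{thm:A}. Section~\ref{Sphere} treats the sphere by deforming Koebe's packing, an idea used for other purposes in \cite{Bowers,CG}. The angle formula is proved in Section~\ref{Revisited}.

\section{Preliminaries}\label{Prelims}

\subsection{Disks and inversive distance}

Let $\ip{\cdot}{\cdot}$ be the Lorentz product on $\RR^{3,1}$, with time as the last coordinate. The future null rays form $\Sph^2$ and the future unit timelike vectors form $\HH^3$. A unit spacelike vector $p$ is the \term{pole} of the disk $\{\xi\in\Sph^2:\ip{\xi}{p}>0\}$. The \term{inversive distance} between two disks is $\inv=-\ip{p}{p'}$. When it exceeds $1$, it is the hyperbolic cosine of the distance between the planes $p^\perp$ and $p'^\perp$ in $\HH^3$. The M\"obius group is $\mathrm{SO}^+(3,1)$.

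\subsection{Euclidean and hyperbolic packings}

Put $\kappa=0$ for Euclidean and $\kappa=1$ for hyperbolic geometry. A vector $\ee$ with $\ip{\ee}{\ee}=\kappa$, future if null, determines a model of the geometry: the complement in $\Sph^2$ of the point or closed disk given by $\ee$. For a disk of radius $r$ and pole $p$ in this model, set
\[
h=-\ip{\ee}{p},\qquad k=\sqrt{h^2-\kappa},\qquad o=(\ee+hp)/k .
\]
Then $h=k=1/r$ if $\kappa=0$, while $h=\coth r$ and $k=1/\sinh r$ if $\kappa=1$. The vector $o$ is a future unit timelike vector orthogonal to $p$. Conversely, a pole with $h>\kappa$ and $o$ future represents a disk of the model.

Two disks at inversive distance $I_{ab}>-1$ have centers at distance $\ell_{ab}>0$, where
\[
\ell_{ab}^2=r_a^2+r_b^2+2I_{ab}r_ar_b
\quad\text{or}\quad
\cosh\ell_{ab}=\cosh r_a\cosh r_b+I_{ab}\sinh r_a\sinh r_b .
\]
The tangent plane at the center of disk $a$ is $\{\ee,p_a\}^\perp$, and the orthogonal projection of $p_b$ to it points toward the center of $b$. Put
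\begin{equation}\label{eq:x}
x_{ab}=-\ip{o_a}{p_b}=\frac{h_b+I_{ab}h_a}{k_a},
\end{equation}
and in a triangle $abc$ put $\gamma_a=I_{bc}+I_{ab}I_{ac}$. The angle at $a$ in the triangle of centers satisfies
\begin{equation}\label{eq:cos}
\cos\theta_a=\frac{x_{ab}x_{ac}-\gamma_a}{\sqrt{(x_{ab}^2+1-I_{ab}^2)(x_{ac}^2+1-I_{ac}^2)}} .
\end{equation}
This is the law of cosines. It shows that the strict triangle inequalities hold exactly when the Gram determinant prescribed for $\ee,p_a,p_b,p_c$ is negative.

A \term{packing} consists of a triangulation $T$ of $S$, labels greater than $-1$, and radii for which all triangles are nondegenerate. Gluing the triangles gives a metric with a \term{cone angle} $\alpha_v$ at each vertex. In Theorem~\ref{thm:A} all cone angles are $2\pi$. Triangulations other than $K$ may have loops and multiple edges, and they are taken up to isotopy fixing the vertices.

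\paragraph{Convexity.}
In a triangle $abc$ write
\[
p_c=sp_a+tp_b+\delta\ee+wm,\qquad w>0,
\]
where $m$ is a unit normal to $\ee,p_a,p_b$. Call $\delta/w$ the \term{tilt} of the triangle at $ab$. An edge is \term{convex} if its two tilts have nonnegative sum, and a packing is convex if all its edges are. When the triangles $abc$ and $abd$ are laid side by side, this says that the hyperplane through $p_a,p_b,p_c$ does not separate $p_d$ from $\ee$. It is the local form of the convexity of \cite{BBP,BBL}, also known as the weighted Delaunay condition. We identify packings that differ only by retriangulating a polygon whose poles lie in one hyperplane. By Cramer's rule, the tilt has the sign of
\begin{equation}\label{eq:C}
C_{ab}=(1-I_{ab}^2)h_c+\gamma_bh_a+\gamma_ah_b .
\end{equation}

\subsection{Circle polyhedra}

On the sphere, a convex packing for $T$ is a \term{convex circle polyhedron}. By this we mean a family of poles $p_v$, generating a cone $P\subset\RR^{3,1}$, with the following properties.
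\begin{enumerate}
\item[(i)] Some future timelike vector has negative product with every $p_v$. Equivalently, a M\"obius transformation makes all the disks smaller than hemispheres.
\item[(ii)] The $p_v$ span distinct extreme rays of $P$, and the simplicial map they define carries $T$ homeomorphically, preserving orientation, onto the sphere of rays in $\partial P$.
\end{enumerate}
We also admit \term{flat} polyhedra, for which $P$ has dimension three and $\partial P$ means two copies of $P$ glued along their rim.

\section{Interstitial Structures}\label{Structures}

\subsection{Structures and their realizations}

Let $\Gamma\subset S$ be a finite embedded graph with vertex set $V\neq\emptyset$. Loops, multiple edges and isolated vertices are allowed. Give each edge an angle $\Theta\in[0,\pi)$ and the label $\cos\Theta$. A \term{face} $f$ is a component of $S\setminus\Gamma$, of any topology.

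Thicken the vertices of $\Gamma$ to disks and its edges to bands, and remove these from $f$. Each remaining boundary arc or circle along a vertex disk is a \term{side} belonging to that vertex. Collapse each boundary arc along a band to a point, called a \term{corner}, and put
\[
A_f=\sum_{\text{corners}}(\pi-\Theta)-2\pi\chi(f).
\]

\begin{Definition}
An \term{interstitial structure} $\cD$ consists of $\Gamma$ and $\Theta$, with every face of one of two kinds.
\begin{itemize}
\item An \term{interstice} $F$ is a face equipped with a complete hyperbolic metric of finite area, taken up to isotopy, in which the sides are geodesic and the corners have interior angles $\Theta$. Corners of angle $0$ are ideal. The area is $A_f$ by Gauss--Bonnet.
\item A \term{covered triangle} is a triangular face with $A_f\le0$ and $\gamma_a,\gamma_b,\gamma_c\ge0$. The last condition, taken from \cite{Xu,GHZ}, is automatic when no angle is obtuse.
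\end{itemize}
\end{Definition}

Write $\RR^{3,1}=\RR^{2,1}\oplus\RR\nn$ orthogonally, with $\nn$ a unit vector. The universal cover $\tilde F$ of an interstice is a convex subset of $\HH^2\subset\RR^{2,1}$. Each side $a$ of $\tilde F$ has a pole $p_a\in\RR^{2,1}$ such that $-\ip{x}{p_a}=\sinh d_a(x)$ on $\tilde F$, where $d_a$ is the distance to the line containing $a$.

Since $F$ has finite area, the sides are dense in the boundary of $\tilde F$ in the closed Klein disk. The closed cone over $\tilde F$ is therefore
\begin{equation}\label{eq:cone}
\{y\in\RR^{2,1}:\ip{y}{p_a}\le0\text{ for all }a\}.
\end{equation}
The poles span distinct extreme rays of the dual cone, in the cyclic order of the sides. Any three are linearly independent, and $I_{ab}=-\ip{p_a}{p_b}>-1$ for $a\ne b$.

An \term{arc} is a pair $a,b$ of nonadjacent sides of $\tilde F$, up to deck transformations, and its label is $I_{ab}$. If $T\supset\Gamma$ is a triangulation with vertex set $V$, then its edges outside $\Gamma$ are arcs, so $\cD$ labels all of $T$. Each triangle in an interstice lifts to three sides of $\tilde F$, and their poles define a \term{model triple} of disks on $\Sph^2$.

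\begin{Definition}
A convex packing \term{realizes} $\cD$ if its triangulation contains $\Gamma$, its labels are those given by $\cD$, and the three disks of each triangle in an interstice are M\"obius congruent to the model triple.
\end{Definition}

\subsection{The structure of a labeled triangulation}

Three labels in $[0,\infty)$ with $\Delta_{abc}>0$ define a Gram matrix of signature $(2,1)$, and hence three lines in $\HH^2$. Cut the region between these lines along the common perpendicular of each pair whose label exceeds $1$. The resulting \term{truncated triangle} is the part of $\HH^2$ that lies in the cone on the three poles and has nonpositive product with each. It has a corner of angle $\Theta$ for each label at most $1$, and right angles at the ends of each perpendicular. It collapses to a segment only when two of the labels are $0$.

\begin{Lemma}\label{lem:structure}
Let $(K,I)$ be as in Theorem~\ref{thm:A}, and let $\Gamma$ consist of all vertices and the edges with $I\le1$. There is a structure $\cD(I)$ on $\Gamma$ that gives $K$ the labels $I$ and has the following properties.
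\begin{enumerate}
\item[\em(i)] Every arc has label greater than $1$ and is represented by a common perpendicular inside its interstice. For any $T\supset\Gamma$ these segments cut the interstices into the truncated triangles of $T$.
\item[\em(ii)] The labeled triangulations obtained from $(K,I)$ by flips are the triangulations $T\supset\Gamma$ with the labels given by $\cD(I)$. Every convex packing with such labels realizes $\cD(I)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A triangle of $K$ with labels at most $1$ and angle sum at least $\pi$ is a covered triangle. Every other triangle has $\Delta>0$. Glue their truncated triangles along the perpendiculars. By (C4), no two collapsed ones are glued to each other. Right angles meet in pairs, so the result is a union of interstices.

Nonadjacent sides of $\tilde F$ have disjoint closures in the Klein disk, so a shortest segment of positive length joins them. No corner is obtuse, so first variation shows that this segment is perpendicular to both. Perpendiculars of noncrossing arcs do not cross, since a crossing would produce a triangle with two right angles. This proves (i).

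Formula \eqref{eq:flip} computes $-\ip{p_c}{p_d}$ for four poles in $\RR^{2,1}$ with $p_c,p_d$ on opposite sides of the span of $p_a,p_b$. To check it, split $p_c$ and $p_d$ into components along and normal to that span. So flips preserve the property of being labeled by $\cD(I)$. Any two triangulations of a compact surface with the same marked points are connected by flips \cite{Hatcher}, and we apply this to each face of $\Gamma$.

Finally, a packed triple and its model have the same Gram matrix, so they differ by a Lorentz transformation. By the Perron--Frobenius theorem, some nonnegative combination of the poles is timelike. This combination is future for both triples, because each triple has negative products with some future timelike vector. So the transformation preserves time. After composing with the reflection in $\nn^\perp$ if necessary, it is M\"obius.
\end{proof}

\subsection{The angle formula}

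Fix a structure $\cD$, a value of $\kappa$, and radii $r\in(0,\infty)^V$. Each side inherits $r,h,k$ from its vertex. On the universal cover of an interstice define
\[
R(x)=\min_a\frac{\sinh d_a(x)}{h_a},
\]
and let the \term{Voronoi cell} $U_a$ be the set where $a$ attains the minimum. At a corner between sides $a$ and $b$, define $\beta_{ab}\in[0,\pi)$ by $\cot\beta_{ab}=x_{ab}/\sin\Theta$, with $\beta_{ab}=0$ if $\Theta=0$. This is the angle at the center of $a$ in the triangle formed by the two centers and an intersection point of the two circles.

\begin{Theorem}\label{thm:angle}
For all radii $r$ there is exactly one convex packing with these radii that realizes $\cD$. The angles of its triangles along a side $a$ of an interstice add up to
\begin{equation}\label{eq:angle}
\mu_a+\sum_{\text{corners }ab}\beta_{ab},
\qquad\text{where}\quad
\mu_a=\frac{k_a}{h_a}\int_{U_a}\frac{dA}{(1+\kappa R^2)^{3/2}} .
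\end{equation}
Moreover, with $|z|^2=-\ip{z}{z}$ and $dz$ the area element of the Lorentz plane $p_a^\perp\subset\RR^{2,1}$,
\begin{equation}\label{eq:Z}
\mu_a=\int_{Z_a}\frac{dz}{(|z|^2-1)^{3/2}},
\qquad Z_a=\{z\in p_a^\perp:-\ip{z}{p_b}\ge x_{ab}\text{ for all }b\ne a\}.
\end{equation}
If $a$ covers a closed geodesic, the sum of angles and both integrals are taken over one period.
\end{Theorem}

\noindent For $\kappa=0$, $\mu_a$ is simply the area of the cell. We postpone the proof to Section~\ref{Revisited} and draw the consequences first.

\section{Existence of Euclidean and Hyperbolic Packings}\label{Cone}

\subsection{Proof of Theorem~\ref{thm:B}}

\paragraph{Sketch of proof.}
Theorem~\ref{thm:angle} makes the cone angles a function $\alpha(r)$ of the radii, and this function is continuous by dominated convergence. Formula \eqref{eq:Z} yields a maximum principle, and formula \eqref{eq:angle} yields the limits of $\alpha$ as radii degenerate. Invariance of domain then finishes the proof, as in Thurston's argument.

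\paragraph{A maximum principle.}
Use the coordinates $u=\log r$ if $\kappa=0$ and $u=\log\tanh(r/2)$ if $\kappa=1$. Differentiating \eqref{eq:x} gives
\begin{equation}\label{eq:dx}
dx_{ab}=\frac{k_b}{k_a}\,(c_{ab}\,du_a-du_b),
\end{equation}
where $c_{ab}=1$ if $\kappa=0$ and $c_{ab}=\cosh\ell_{ab}>1$ if $\kappa=1$.

Let $W$ be the set of vertices where $u'-u$ is largest. Assume that $W\ne V$ if $\kappa=0$, and that the largest value is positive if $\kappa=1$. We claim that
\begin{equation}\label{eq:compare}
\sum_{v\in W}\alpha_v(u')<\sum_{v\in W}\alpha_v(u).
\end{equation}
Move along the segment from $u$ to $u'$, and let $a$ belong to a vertex of $W$. By \eqref{eq:dx} every $x_{ab}$ is nondecreasing. It increases strictly if $\kappa=1$ or if $b$ belongs to a vertex outside $W$. Hence $Z_a$ shrinks and $\beta_{ab}$ does not increase. In a covered triangle, \eqref{eq:cos} shows that $\partial\cos\theta_a/\partial x_{ab}$ is a positive multiple of
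\[
(1-I_{ab}^2)x_{ac}+\gamma_ax_{ab}=C_{ab}/k_a\ge0 .
\]
So no contribution to the sum increases.

To get strict inequality, take a face incident to $W$. If $\kappa=0$, choose it incident to $V\setminus W$ as well, which is possible since $S$ is connected. If this face is an interstice, it contains a Voronoi edge between sides $a$ and $b$ such that $a$ belongs to $W$ and $x_{ab}$ increases strictly. This edge corresponds to an edge of $Z_a$ (see Section~\ref{Voronoi}), so $Z_a$ loses positive area. If the face is a covered triangle, then $C_{ab}=0$ forces $I_{ab}=1$ and $I_{ac}=-I_{bc}\in(-1,1)$. So at least two of its edges have $C>0$. They connect all three vertices, and one of them gives a strict decrease. This proves \eqref{eq:compare}.

It follows that $\alpha$ is injective, up to scaling the radii when $\kappa=0$.

\paragraph{Degenerating radii.}
Let $E_W$ be the set of edges of $\Gamma$ incident to $W$, and put
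\[
B(W)=\sum_{f\subset N_W}A_f+2\sum_{E_W}\Theta .
\]
We have $\chi(N_W)=|W|-|E_W|+\sum_{f\subset N_W}\chi(f)$, and both corners of each edge in $E_W$ lie in faces of $N_W$. Therefore
\[
B(W)=2\pi|W|-2\pi\chi(N_W)+L(W),
\]
and \eqref{eq:ineq} says that $\sum_W\alpha_v<B(W)$.

Suppose that the radii in $W$ tend to $0$ while the others have finite positive limits. We claim that
\begin{equation}\label{eq:limit}
\sum_{v\in W}\alpha_v\longrightarrow B(W).
\end{equation}
Consider an interstice incident to $W$. Each interior point eventually lies in a cell belonging to $W$. The density in \eqref{eq:angle} is at most $1$ and tends to $1$ at that point. So the terms $\mu_a$ contribute $A_f$ in the limit. At a corner with only $a$ belonging to $W$, we have $x_{ab}\to\cos\Theta$ and $\beta_{ab}\to\Theta$. If both sides belong to $W$, then $\beta_{ab}+\beta_{ba}\to\Theta$, because these are two angles of a shrinking triangle whose third angle is $\pi-\Theta$. In total the interstice contributes $A_f$ plus the angles of its corners on $E_W$.

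The same is true of a covered triangle. If only $a$ lies in $W$, then \eqref{eq:cos} gives $\theta_a\to\pi-\Theta_{bc}=A_f+\Theta_{ab}+\Theta_{ac}$. If two or three vertices lie in $W$, then the angle at any remaining vertex tends to $0$, and so does the area. The contribution tends to $\pi=A_f+\Theta_{ab}+\Theta_{ac}+\Theta_{bc}$. Summing over the faces proves \eqref{eq:limit}.

Finally, suppose that $\kappa=1$ and $r_v\to\infty$. For $a$ belonging to $v$, we have $k_a/h_a=1/\cosh r_v\to0$ and $x_{ab}\ge\sinh r_v+I_{ab}\cosh r_v\to\infty$. So $\alpha_v\to0$, whatever the other radii do.

\paragraph{The image.}
Decrease $u$ by $t$ on $W$ and let $t\to\infty$. Then \eqref{eq:compare} and \eqref{eq:limit} show that \eqref{eq:ineq} is necessary. The Euclidean equality for $W=V$ is Gauss--Bonnet.

Normalize $\sum r_v=1$ if $\kappa=0$. Then $\alpha$ is a continuous injection into the convex set $\mathcal A$ of positive vectors described in the theorem, and $\mathcal A$ is a manifold of the same dimension as the domain. By invariance of domain, the image is open. If a sequence of radii leaves every compact set, then along a subsequence either some $\alpha_v\to0$, or \eqref{eq:limit} holds for some nonempty $W$, with $W\neq V$ if $\kappa=0$. So the images do not converge in $\mathcal A$. The image is therefore closed as well, and equals $\mathcal A$. \qed

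\subsection{Proof of Theorem~\ref{thm:A} in positive genus}

Apply Theorem~\ref{thm:B} to $\cD(I)$ with all $\alpha_v=2\pi$. The condition for $W=V$ selects Euclidean geometry in genus $1$ and hyperbolic geometry in higher genus. By Lemma~\ref{lem:structure}, it remains to show that (C3) is equivalent to
\[
L(W)>2\pi\chi(N_W)\qquad\text{for all }\emptyset\ne W\subsetneq V .
\]
A cycle violating (C3) bounds an open disk that contains vertices. If $W$ is the set of these vertices, then the disk is $N_W$ and $L(W)\le2\pi$.

Conversely, suppose that the inequality fails. Both sides are additive, so it fails for some component $N$ of $N_W$. This component is a disk or an annulus. Its frontier contains an edge, since otherwise $S$ would be a sphere. So $N$ is a disk with $L\le2\pi$. Each edge contributes at least $\pi/2$, so the boundary walk of $N$ has at most four edges. In the universal cover of $S$, this walk contains a cycle surrounding a lift of $N$, and hence surrounding a vertex. A $4$-cycle would violate (C4). So it is a $3$-cycle, and it violates (C3). \qed

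\section{Existence of Circle Polyhedra}\label{Sphere}

Now let $K$ triangulate $\Sph^2$, with $n\ge5$ vertices. Let $\cL\subset[0,\infty)^{3n-6}$ be the set of labelings that satisfy (C3) and (C4). A \term{realization} of $I$ is a convex circle polyhedron realizing $\cD(I)$, up to M\"obius transformations. It comes with a \term{marking}, the isotopy class of its map from $\Sph^2$ to $\partial P$. We write $\inv(v,w)$ for the actual inversive distance between two of its disks.

\subsection{Shallowness}

The next two lemmas adapt standard arguments on acute-angled polyhedra; compare \cite{Vinberg}.

\begin{Lemma}\label{lem:shallow}
Consider a realization of a labeling that satisfies {\em (C4)}.
\begin{enumerate}
\item[\em(i)] If $vw$ is not an edge of $P$, then $\inv(v,w)>1$. Hence all inversive distances are nonnegative, every edge of $\Gamma$ is an edge of $P$, and every pair with $\inv(v,w)\le1$ is an edge of $\Gamma$ with that label.
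\item[\em(ii)] For $v\neq w$, $\inv(v,w)$ is at most the label of any arc from $v$ to $w$. If $P$ is not flat, equality holds for at most one arc.
\item[\em(iii)] Condition {\em (C3)} holds.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The cone $P$ lies in its tangent cone along $p_v$, so $p_w+cp_v=\sum c_jp_j$ with $c_j\ge0$, where $j$ runs over the neighbors of $v$ in $P$. Since $p_w$ is extreme, $c>0$. Taking the product with $p_v$ gives $\inv(v,w)\ge c$. So all inversive distances are nonnegative, and taking the product with $p_w$ now gives $c\inv(v,w)\ge1$. Hence $\inv(v,w)\ge1$.

If equality holds, each $p_j$ that occurs is orthogonal to both $p_v$ and $p_w$. At least two occur, since each $p_j$ is extreme. Orthogonal pairs are edges of $P$, and hence of $\Gamma$. This contradicts (C4).

(ii) Map each truncated triangle linearly into its face of $P$. This gives a length-preserving map from the interstices to $\HH^3$ that sends the sides belonging to $v$ into $p_v^\perp$. So the planes of $v$ and $w$ are no farther apart than the length of the arc. In case of equality, the arc maps onto their common perpendicular. If $P$ is not flat, the map is injective, so only one arc can do this.

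(iii) Let $abc$ be a cycle in $\Gamma$ with angle sum at least $\pi$, so that its Gram matrix is positive semidefinite. Its edges are edges of $P$, so $P$ is not flat. If it is not a face, its span cuts $P$ exactly in the cone on $p_a,p_b,p_c$, and there are poles $p_v,p_w$ on opposite sides. Some positive combination $q$ of $p_v$ and $p_w$ then lies in that cone. By (i), $q$ has nonpositive product with $p_a,p_b,p_c$. So $\ip{q}{q}\le0$, and semidefiniteness forces all three products to vanish. Then $p_v$ and $p_w$ are both orthogonal to $p_a$ and $p_b$, contrary to (C4).
\end{proof}

\begin{Lemma}\label{lem:perron}
Let $p_1,\dots,p_n$, $n\ge5$, be poles with pairwise nonpositive products, no two of which are both orthogonal to two others. Then their Gram matrix has an eigenvector $c\ge0$ with negative eigenvalue. The vector $q=\sum c_vp_v$ is timelike and is a limit of vectors that have negative product with every $p_v$. The poles span distinct extreme rays of a pointed cone.
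\end{Lemma}

\begin{proof}
By hypothesis, the Gram matrix consists of one irreducible block and at most one further block, of size one. By Perron--Frobenius, the least eigenvalue $\lambda$ of the large block is simple and has a positive eigenvector. If $\lambda\ge0$, the Gram matrix would be positive semidefinite of rank at least $4$, which is impossible in $\RR^{3,1}$. So $\lambda<0$. Extend the eigenvector by zero to get $c$. Then $\ip{q}{p_v}=\lambda c_v$ and $\ip{q}{q}<0$. If there is a block $\{w\}$, replacing $q$ by $q-\varepsilon p_w$ makes all products negative. Finally, $\ip{p_v}{\cdot}$ separates $p_v$ from the other poles.
\end{proof}

\subsection{Deforming a realization}

\begin{Lemma}\label{lem:local}
Let $X$ be a nonflat realization of $I\in\cL$. Every $I'\in\cL$ close enough to $I$ has exactly one realization near $X$ with the marking inherited from $X$. It tends to $X$ as $I'\to I$.
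\end{Lemma}

\begin{proof}
The M\"obius classes of pole configurations near $X$ form a manifold of dimension $3n-6$. Let $T$ range over the finitely many triangulations of $\partial P$ by diagonals of faces. Each contains $\Gamma$, and so is connected to $K$ by flips of edges with label greater than $1$. For $X'$ near $X$, measure the inversive distances of $X'$ along $T$ and transport them to $K$ by \eqref{eq:flip}. This defines an analytic map $\Psi_T$ with $\Psi_T(X)=I$. The transport is locally invertible. It does not depend on the sequence of flips: for nonnegative labels this is Lemma~\ref{lem:structure}, and it follows in general by analyticity.

All the $\Psi_T$ have the same differential at $X$. Indeed, if two adjacent triangles in a face are bent through an angle $\vartheta$ along $ab$, then \eqref{eq:flip} exceeds the actual value $\inv(c,d)$ by
\[
(1-\cos\vartheta)\,\frac{\sqrt{\Delta_{abc}\Delta_{abd}}}{I_{ab}^2-1},
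\]
which is of second order in $\vartheta$.

This common differential is invertible. For a variation $\dot p$ in its kernel, the covectors $\omega_v=\ip{\dot p_v}{\cdot}$ satisfy $\omega_v(p_v)=0$ at vertices and $\omega_v(p_w)+\omega_w(p_v)=0$ on the edges of $T$. Rescale each pair $(p_v,\omega_v)$ so that the poles lie in one affine hyperplane. Then $(\omega_v-\omega_w)(p_v-p_w)=0$ on the edges. The restrictions of the $\omega_v$ to the directions of that hyperplane determine the $\omega_v$, and they form an infinitesimal flex of a Euclidean polytope. A convex $3$-polytope whose faces are triangulated by diagonals is infinitesimally rigid \cite{Alexandrov,Whiteley}. So the solutions form a space of dimension six, which is exhausted by the M\"obius group. (For strictly convex polyhedra, see \cite{Bowers}.)

For $X'$ near $X$, some $T$ triangulates the boundary of the cone of $X'$. Put $\Psi(X')=\Psi_T(X')$. Different choices of $T$ differ by flips within faces, so $\Psi$ is well defined and continuous. It is a selection from finitely many analytic maps with the same value and the same invertible differential at $X$. Near $X$ it therefore differs from an affine isomorphism by a map of arbitrarily small Lipschitz constant, and so it is a local homeomorphism. Finally, $X'$ realizes $I'\in\cL$ with the inherited marking exactly when $\Psi(X')=I'$.
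\end{proof}

\subsection{Compactness}

\begin{Lemma}\label{lem:compact}
Let $I^j\to I$ in $\cL$, and let $X^j$ be a nonflat realization of $I^j$. Along a subsequence, the $X^j$ share one triangulation $T$ and converge to a realization of $I$ with triangulation $T$, possibly flat.
\end{Lemma}

\begin{proof}
We pass to subsequences freely. The graph $\Gamma$ and its faces are those of the limit $I$.

\paragraph{The disks do not shrink.}
Apply Lemma~\ref{lem:perron} to $X^j$ and move $q$ to the time axis. Write the poles as $p_v=(\bar p_v,t_v)$. The $t_v$ are nonnegative and proportional to the $c_v$, so
\[
\sum_vt_v\bar p_v=0,\qquad|\bar p_v|^2=1+t_v^2 .
\]
Suppose that $\max t_v\to\infty$. Dividing the first equation by $\max t_v^2$ shows that there are at least two distinct points $\zeta,\zeta'\in\Sph^2$ to which disks shrink. Let $W$ be the set of vertices whose disks shrink to $\zeta$.

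If $w$ shares a face with some $v\in W$, then $\inv(v,w)$ stays bounded by Lemma~\ref{lem:shallow}. So either $w\in W$, or $p_w$ converges to the pole of a circle through $\zeta$. Such limit poles project to unit vectors in the Euclidean plane $\zeta^\perp/\zeta$ whose pairwise products are nonpositive. Four of them would form a cross, which by Lemma~\ref{lem:shallow}(i) violates (C4) for $I$. So there are at most three.

The frontier of $N_W$ is thus a subgraph of $\Gamma$ with at most three vertices. It separates $W$ from a vertex whose disk shrinks to $\zeta'$. It is therefore a $3$-cycle that bounds no face. By Lemma~\ref{lem:shallow}, the angles between its three unit vectors are the numbers $\pi-\Theta$ on its edges. These lie in $[\pi/2,\pi]$, so they sum to $2\pi$. This contradicts (C3).

Hence the poles converge. Their limits satisfy the hypothesis of Lemma~\ref{lem:perron}, and the corresponding vector $q$ is future because all $t_v\ge0$.

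\paragraph{The triangulations stabilize.}
The labels on the triangulation $T^j$ of $X^j$ are now bounded. Consider an edge of $T^j$ that is not in $K$. Suppose that it crosses two edges $ab$ and $ac$ of a triangle of $K$ in succession. Between them, its perpendicular travels at least the distance $\lambda$ between their perpendiculars. In terms of the labels $I^j$,
\[
\cosh\lambda=\frac{I_{bc}+I_{ab}I_{ac}}{\sqrt{(I_{ab}^2-1)(I_{ac}^2-1)}} .
\]
This distance is bounded away from $0$, and it tends to infinity if $I_{ab}$ or $I_{ac}$ tends to $1$.

Suppose instead that the edge crosses only $ab$, so that its label is \eqref{eq:flip}. Both numbers $\Delta$ are at least $I_{ab}^2-1$, and by (C4) the larger is bounded away from $0$. So again the label tends to infinity if $I_{ab}\to1$.

Consequently the edges of $T^j$ have boundedly many crossings with $K$, and they cross only edges whose limiting label exceeds $1$. We may therefore assume that $T^j=T$ is constant. Then $T\supset\Gamma$, and its labels converge to those given by $\cD(I)$. The limit poles span distinct extreme rays, so no triangle of $T$ collapses. Thus $T$ triangulates the boundary of the limit cone, or its double if the cone is flat.
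\end{proof}

\subsection{Proof of Theorem~\ref{thm:A} on the sphere}

Necessity of (C3) is Lemma~\ref{lem:shallow}(iii). We prove existence and uniqueness for $I\in\cL$.

\paragraph{Generic labels.}
Let $\cL^\circ\subset\cL$ be the open set of positive labelings. Increasing labels preserves (C3) and (C4), so $\cL^\circ$ is connected and dense in $\cL$. Let $\cZ$ be the set of labelings that have a flat realization. By Lemma~\ref{lem:perron} the poles of a flat realization span a copy of $\RR^{2,1}$, so up to M\"obius transformations they depend on $2n-3$ parameters. Hence $\cZ$ lies in a countable union of smooth images of manifolds of dimension $2n-3\le(3n-6)-2$. It follows that $\cL^\circ\setminus\cZ$ is connected and dense in $\cL$.

By Lemmas~\ref{lem:local} and~\ref{lem:compact}, the number of marked realizations is finite and locally constant on $\cL^\circ\setminus\cZ$. By Lemma~\ref{lem:shallow}(i), the labeling $I\equiv1$ lies in this set, and its realizations are tangency packings of $K$ by disks with disjoint interiors. Koebe's theorem gives exactly one such packing with the given orientation, and its Koebe polyhedron is convex (see \cite{BBL}). So the number is $1$ throughout.

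\paragraph{All labels.}
Existence for every $I\in\cL$ now follows from Lemma~\ref{lem:compact}. By Lemma~\ref{lem:local}, two distinct nonflat realizations of $I$ would give two realizations of a nearby generic labeling. So there is at most one.

Let $X$ be a flat realization and $X'$ any other. By Lemma~\ref{lem:shallow}(i), $\Gamma$ lies on the rim of $X$. Every pair $v,w$ is joined by a rim edge or by two diagonals, one on each sheet, and these have label $\inv_X(v,w)$. So $\inv_{X'}\le\inv_X$ by Lemma~\ref{lem:shallow}(ii).

If $X'$ is flat, the reverse inequality holds too. The Gram matrices then agree, and $X$ and $X'$ are M\"obius congruent, as at the end of the proof of Lemma~\ref{lem:structure}. If $X'$ is not flat, one of the $3n-6$ edges of its triangulation joins a pair $v,w$ that is not adjacent on the rim of $X$. Applying Lemma~\ref{lem:shallow}(ii) to this edge in $X$ gives $\inv_X(v,w)\le\inv_{X'}(v,w)$. Both diagonals from $v$ to $w$ then attain equality in $X'$, which the same lemma forbids. \qed

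\section{The Angle Formula Revisited}\label{Revisited}

It remains to prove Theorem~\ref{thm:angle}. Fix $\cD$, $\kappa$ and the radii.

\subsection{The Voronoi diagram}\label{Voronoi}

For an interstice $F$ put
\[
Y=\{y\in\RR^{2,1}:-\ip{y}{p_a}\ge h_a\text{ for all sides $a$ of $\tilde F$}\}.
\]
By \eqref{eq:cone}, $Y$ lies in the cone over $\tilde F$. The map $x\mapsto x/R(x)$ carries the interior of $\tilde F$ onto $\partial Y$, and it carries the cell $U_a$ onto the face $-\ip{y}{p_a}=h_a$. The substitution
\begin{equation}\label{eq:yz}
y=-h_ap_a+k_az
\end{equation}
identifies that face with $Z_a$. Let $\sigma(s)$ parameterize the line of $a$ by arclength. The point of $U_a$ at distance $d$ above $\sigma(s)$ corresponds to
\begin{equation}\label{eq:tau}
z=\cosh\tau\;\sigma(s),\qquad\cosh\tau=\frac{h_a}{k_a}\coth d>1,\qquad\tau>0 .
\end{equation}

The deck group has a fundamental polygon in $\tilde F$ whose closure in the closed Klein disk avoids the limit set. The poles form finitely many orbits, and they accumulate only at infinity, in the null directions of limit points. So only finitely many sides compete for the minimum $R$ on this polygon, and the Voronoi diagram on $F$ is finite.

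Each cell $U_a$ is convex and contains a neighborhood in $\tilde F$ of the interior of side $a$. Exactly one Voronoi edge runs into each corner. For every other Voronoi edge, join an interior point of it to the two corresponding sides, by disjoint paths within the cells. These arcs cut $F$ into disks, each containing one Voronoi vertex. Together with $\Gamma$ they decompose $S$ into polygons with vertices in $V$, which we call the \term{Delaunay decomposition}.

\subsection{Convex packings with given radii}

\paragraph{Covered triangles.}
Let $G$ be the Gram matrix of the three poles. The negative of the Gram determinant of $\ee,p_a,p_b,p_c$ is
\[
\sum(1-I_{bc}^2)h_a^2+2\sum\gamma_ch_ah_b-\kappa\det G,
\]
where the sums are cyclic. The coefficients in these sums are nonnegative and not all zero, so the expression is positive for $\kappa=0$. For $\kappa=1$ it is at least its value at $h_a=h_b=h_c=1$, which is $2(1+I_{ab})(1+I_{ac})(1+I_{bc})>0$. So a covered triangle is nondegenerate for all radii. Its tilts are nonnegative by \eqref{eq:C}.

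\paragraph{Triangles in an interstice.}
For three sides $a,b,c$ of $\tilde F$, let $y=y_{abc}\in\RR^{2,1}$ solve $-\ip{y}{p_i}=h_i$ for $i=a,b,c$, and define $z$ by \eqref{eq:yz}. If $y$ is a vertex of $Y$, put
\begin{equation}\label{eq:apex}
\ee=y+\nu\nn,\qquad\nu=\sqrt{\kappa-\ip{y}{y}}=k_a\sqrt{|z|^2-1}>0 .
\end{equation}
By \eqref{eq:tau}, $o_a=z+(\nu/k_a)\nn$ is future, and likewise for $b$ and $c$. So in the geometry determined by $\ee$, the model triple forms a nondegenerate triangle with the required radii.

Conversely, take a triangle of any realization and move it onto its model triple. After a reflection in $\nn^\perp$ if necessary, its vector $\ee$ is given by \eqref{eq:apex}. Since $o_a$ is future, $z$ is future timelike with $|z|>1$.

\paragraph{Tilts.}
Choose $m_0\in\RR^{2,1}$ orthogonal to $p_a$ and $p_b$, with $\ip{m_0}{p_c}>0$. The unit normal to $\ee,p_a,p_b$ on the side of $p_c$ is
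\[
m=\frac{\nu m_0-\ip{m_0}{y}\nn}{M},\qquad M=\sqrt{\nu^2\ip{m_0}{m_0}+\ip{m_0}{y}^2}>0 .
\]
Taking the product of $p_c=sp_a+tp_b+\delta\ee+wm$ with $\nn$ shows that the tilt at $ab$ is $\ip{m_0}{y}/(M\nu)$. As $y$ moves in the direction $m_0$, the number $M$ is constant and $\ip{m_0}{y}/\nu$ has derivative $M^2/\nu^3>0$. The part of this line on which $z$ is future timelike with $|z|>1$ is an interval.

Let $abd$ be the triangle across an arc $ab$, so that $\ip{m_0}{p_d}<0$. By the last paragraph, the two tilts have nonnegative sum exactly when $y_{abc}-y_{abd}$ is a nonnegative multiple of $m_0$. That is,
\begin{equation}\label{eq:local}
ab\text{ is convex}\iff-\ip{y_{abc}}{p_d}\ge h_d .
\end{equation}
If instead $a$ and $b$ meet at a corner, then $-m_0$ is a future timelike or null vector representing that corner. So the tilt is positive whenever $y_{abc}\in Y$.

\paragraph{Existence and uniqueness.}
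Triangulate the Delaunay decomposition by diagonals. Every $y_{abc}$ is then a vertex of $Y$, so by the above we obtain a convex packing that realizes $\cD$. The triangles in one Delaunay polygon share the vector $\ee$, so the choice of diagonals is immaterial.

Conversely, let $T$ be the triangulation of a realization with these radii. Its lift to $\tilde F$ is a triangulation whose vertices are the poles, and the poles are in convex position. By \eqref{eq:local}, the function equal to $-\ip{y_{abc}}{\cdot}$ on the cone over each triangle is concave across every edge. A segment from the interior of one such cone to any pole $p_i$ crosses finitely many of them. Concavity along this segment gives $-\ip{y_{abc}}{p_i}\ge h_i$. So each $y_{abc}$ is a vertex of $Y$, and $T$ refines the Delaunay decomposition.

\subsection{Proof of Theorem~\ref{thm:angle}}

Only the formulas remain. Fix a side $a$. For $y$ on the corresponding face of $Y$, define $\ee$ by \eqref{eq:apex}. Then $o_a=\cosh\tau\,\sigma+\sinh\tau\,\nn$, and the tangent plane $\{\ee,p_a\}^\perp$ has the orthonormal basis
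\[
\sigma'(s),\qquad-(\sinh\tau\,\sigma(s)+\cosh\tau\,\nn).
\]
For $q\in\RR^{2,1}$ put $g(s)=\ip{q}{\sigma(s)}$, so that $g''=g$. The projection of $q$ to the tangent plane has coordinates
\[
(\xi_1,\xi_2)=(g',-g\sinh\tau)=|\xi|(\sin\varphi,\cos\varphi).
\]
If $q$ is a nonnegative combination of poles, then $\varphi\ne\pi$. Indeed, $g'=0<g$ at one point would force $g>0$ everywhere, whereas $g\le0$ on the side $a$. So we may take $\varphi\in(-\pi,\pi)$.

Suppose first that $a$ has two corners, with $s$ increasing from the first to the second. Follow the Voronoi edges of $U_a$ from the first corner to the second. On the edge shared with $U_b$, take $q=p_b$. We track the value of $\varphi$.

\paragraph{Along an edge.}
Here $|\xi|^2=x_{ab}^2+1-I_{ab}^2$ is constant and $\xi_2=x_{ab}\tanh\tau$. Thus $\xi_2\,d\varphi=d\xi_1=g\,ds=-\xi_2\,ds/\sinh\tau$. If $x_{ab}\neq0$, this gives
\[
d\varphi=-\frac{ds}{\sinh\tau}.
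\]
If $x_{ab}=0$, then $g=0$ along the edge. Both $s$ and $\varphi$ are then constant, and the same equation holds.

\paragraph{At a vertex.}
For each triangle $abc$ dual to the vertex, $q$ changes from $p_b$ to $p_c$. This changes $\varphi$ by $\epsilon\theta_a$ with $\epsilon=\pm1$, since the rotation from one projection to the other avoids $\varphi=\pi$. The sign $\epsilon$ is the same for all these triangles. This is because the poles are in convex cyclic order and the isomorphisms $\RR^{2,1}/\RR p_a\to\RR^2$, $q\mapsto\xi$, form a connected family.

\paragraph{At the corners.}
Here $\tau\to\infty$ and $\xi\to(\mp\sin\Theta,x_{ab})$. So $\varphi$ starts at $-\beta$ and ends at $\beta'$, where $\beta$ and $\beta'$ are the two corner terms in \eqref{eq:angle}.

\paragraph{Adding up.}
The three kinds of change combine to give
\begin{equation}\label{eq:sum}
\epsilon\sum\theta_a=\beta+\beta'+\int\frac{ds}{\sinh\tau}.
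\end{equation}
If $a$ covers a closed geodesic, then $\varphi$ is periodic, and \eqref{eq:sum} holds over one period without corner terms. By \eqref{eq:tau},
\[
\frac1{\sinh\tau}=\frac{k_a\sinh d}{\sqrt{h_a^2+\kappa\sinh^2d}},
\qquad
\frac{\partial}{\partial d}\,\frac1{\sinh\tau}=\frac{k_a}{h_a}\,\frac{\cosh d}{(1+\kappa R^2)^{3/2}} .
\]
The first expression vanishes on the side $a$, and the hyperbolic area density in the coordinates $(s,d)$ is $\cosh d$. By Stokes' theorem, the integral in \eqref{eq:sum} equals $\mu_a$. An ideal corner causes no difficulty, since it can be cut off along a line on which $s$ is constant. The right side of \eqref{eq:sum} is thus positive. So $\epsilon=1$, and \eqref{eq:angle} follows.

Finally, $dz=\cosh\tau\sinh\tau\,d\tau\,ds$, so that
\[
\frac{dz}{(|z|^2-1)^{3/2}}=\Bigl|\frac{\partial}{\partial\tau}\frac1{\sinh\tau}\Bigr|\,d\tau\,ds .
\]
This is the measure just integrated over $U_a$, which proves \eqref{eq:Z}. \qed

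\subsection{Conjectures}
Two extensions lie beyond the arguments given here.

\vskip6pt
\noindent\textbf{Conjecture.} Let $\cD$ be a structure on $\Sph^2$ with at least five vertices, with angles in $[0,\pi)$, and with every face an interstice. If $\sum(\pi-\Theta)>2\pi$ along every cycle of $\Gamma$, then $\cD$ is realized by a unique convex circle polyhedron.

\vskip6pt
\noindent\textbf{Conjecture.} For a triangulation of the open disk with bounded degree and bounded labels in $[1,\infty)$, the associated structure is realized by a locally finite convex packing that fills either the Euclidean or the hyperbolic plane.

\end{document}
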